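# Sample-optimal Quantum Overlapping Tomography

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum overlapping tomography reconstructs every $k$-qubit subsystem of an $n$-qubit state from one dataset. Its number of measurement settings has been optimized, but the known bounds on its number of state copies differ by a factor exponential in $k$. In this work, we determine this number for single-qubit measurements, up to an absolute constant. Trace-norm error $\varepsilon$ with failure probability $\delta$ takes $\Theta\big([10^k+3^k\ln(\binom nk/\delta)]/\varepsilon^2\big)$ copies. Nonadaptive measurements along the six axes of an icosahedron reach this rate, and no adaptive single-qubit scheme improves on it. The same measurements estimate every $k$-qubit observable of unit norm with variance at most $3^k$, which is optimal.

---

Many questions about a large quantum system concern only a few qubits at a time. Local energies, correlation functions and pairwise entanglement are all determined by small reduced density matrices. Full state tomography (FST) is therefore often unnecessary, and its cost grows exponentially with the number of qubits $n$.

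Quantum overlapping tomography (QOT) was proposed by Cotler and Wilczek [1], with related schemes in Ref. [2]. It measures all qubits in parallel and reuses each outcome for all $\binom nk$ subsystems of size $k$. Yang *et al.* [3] demonstrated it with four and six photons. They used 15 and 21 settings, where FST needs 81 and 729, and in the four-photon case obtained narrower error bars than FST from equally many copies. Hansenne *et al.* [4] later minimized the number of settings, and Wang *et al.* [5] extended the experiments to qudits. In multiphoton experiments, however, the running time is set by the number of detected copies. The six-photon data of Ref. [3] arrived at 0.05 Hz.

The number of copies is less well understood. For error $\varepsilon$ and failure probability $\delta$, write

$$L=\ln\Big[3\binom nk\Big/\delta\Big].$$

Yu [6] proved that $O(10^kL/\varepsilon^2)$ copies suffice and that $\Omega(\ln(n/\delta)/\varepsilon^2)$ are necessary. For a single subsystem, Acharya *et al.* [7] proved the lower bound $\Omega(10^k/(\sqrt k\,\varepsilon^2))$ for single-qubit measurements. Pauli classical shadows estimate a $k$-qubit observable $O$ with variance at most $4^k\|O\|^2$ [8]. Their exact worst-case second moment relative to the Hilbert–Schmidt norm was recently reported to be $(2+\sqrt2)^k2^{-k}\operatorname{Tr}O^2$ [9]. Inserting this into the mean estimator of Ref. [10] would give $O([10^k+(2+\sqrt2)^kL]/\varepsilon^2)$ copies, the best bound we can assemble from earlier work. For adaptive estimation of Pauli observables, the general bounds of Ref. [11] leave open the logarithm of the number of observables.

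In this work, we close these gaps for QOT. A protocol receives $N$ copies of an unknown $n$-qubit state $\rho$ and measures them one at a time. For every $\rho$, with probability at least $1-\delta$, its outputs must satisfy

$$\|\hat\rho_S-\rho_S\|_1\le\varepsilon\quad\text{for all subsystems } S \text{ with } |S|=k. \tag{1}$$

A protocol is *adaptive* if its measurements may depend on earlier outcomes. It is *separable* if every POVM element is a sum of tensor products of positive single-qubit operators. Separable protocols include all single-qubit schemes with feed-forward.

**Theorem 1.** *There is an absolute constant $\varepsilon_0>0$ such that, for all $1\le k\le n$, $0<\varepsilon\le\varepsilon_0$ and $0<\delta\le1/3$, the least number of copies with which a separable protocol achieves Eq. (1) is*

$$N=\Theta\!\left(\frac{10^k+3^kL}{\varepsilon^2}\right), \tag{2}$$

*with absolute implied constants. More precisely:*

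*(a) The upper bound holds for all $\varepsilon\le1$. It uses nonadaptive single-qubit projective measurements, drawn from a fixed list of $O\big(6^k\ln[6^k\binom nk]\big)$ settings.*

*(b) The lower bound holds for all adaptive separable protocols.*

*(c) If $n\ge5k$, the lower bound also holds for all nonadaptive protocols with arbitrary entangled measurements on each copy.*

For large $n$, Eq. (2) improves on Ref. [6] by a factor of order $(10/3)^k$. It improves on the combination of Refs. [9, 10] by a factor of order $[(2+\sqrt2)/3]^k$. For $k=n$, it removes the factor $\sqrt k$ left by Ref. [7] and shows that single-qubit FST takes $\Theta([10^n+3^n\ln(1/\delta)]/\varepsilon^2)$ copies.

We now describe the measurement. Each qubit is measured along one of the six axes of a regular icosahedron, chosen at random. For polarization qubits, this changes only the waveplate angles. The outcome is one of the 12 vertices $x$ on the Bloch sphere, with POVM element

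$$E_x=\frac{I+x\cdot\vec\sigma}{12}.$$

For $k$ qubits we write $\mathbf x=(x_1,\dots,x_k)$ and $E_{\mathbf x}=E_{x_1}\otimes\cdots\otimes E_{x_k}$. This POVM is overcomplete, so each observable has many unbiased estimators. The freedom is well known [12]. Its worst-case optimization was formulated as a minimax problem in Ref. [13], and polyhedral POVMs were studied for classical shadows in Ref. [14]. We obtain a bound that holds for every observable.

**Theorem 2.** *Let $O=\sum_Pu_PP$ be a Hermitian operator on $k$ qubits, expanded in Pauli strings $P$ of weight $|P|$. There is a real function $f_u$, independent of the state, such that $\sum_{\mathbf x}f_u(\mathbf x)E_{\mathbf x}=O$ and, in every state,*

$$\mathbb E f_u^2\le\sum_Pu_P^2\,3^{|P|}\Big(\frac94\Big)^{k-|P|}\le\Big(\frac32\Big)^k\operatorname{Tr}O^2\le3^k\|O\|^2. \tag{3}$$

*No fixed separable POVM allows a smaller constant than $3^k$ in the last bound.*

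For two-qubit observables, the constant is 9 instead of the 16 of Ref. [8]. For the fidelity with any pure $k$-qubit state, the variance is at most $1.5^k$, compared with about $1.707^k$ for Pauli shadows [9].

Applying Theorem 2 in all $4^k$ directions of the state space would cost $12^k$ in place of $10^k$. We avoid this by first learning which directions matter. For each subsystem, the data are split into two parts and processed as follows.

1. Divide the first part into $O(L)$ batches and apply linear inversion to each. Keep only the linear span $V$ of these estimates. With high probability the true state lies close to $V$, even when it is far from each individual estimate.
2. Use Theorem 2 on the second part to estimate the components of the state along $V$. Output a density matrix that is close to $V$ and agrees with these estimates.

Both steps are classical, so all subsystems share the same data.

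The lower bound has three parts. Perturbing all Pauli coefficients of one subsystem, with amplitudes that depend on their weight, gives $10^k$. A single hidden Pauli correlation gives $3^k\ln(1/\delta)$. The term $3^k\ln\binom nk$ needs a further argument, since an adaptive protocol could concentrate on the most promising candidates. We show that, for a suitable family of states, no measurement can favor these candidates by more than a constant factor. All proofs are in the Supplementary Information.

The constants in Eq. (2) are not optimized, and the post-processing solves a number of convex programs that is a high-degree polynomial in $\binom nk/\delta$. We therefore do not claim that the protocol, as written, shortens a six-photon experiment. Adaptive entangled measurements and joint measurements on several copies are not settled here.

In summary, we determined the copy complexity of QOT with single-qubit measurements, simultaneously in $n$, $k$, $\varepsilon$ and $\delta$. The cost $10^k$ of reconstructing one subsystem is paid only once. The further cost of reconstructing all subsystems at high confidence has the prefactor $3^k$, the same as for their individual Pauli correlations.

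---

# Supplementary Information

## I. Definition and Notation

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_p$ for Schatten norms. A Hermitian operator $A$ on $k$ qubits has the Stokes vector $s(A)=(\operatorname{Tr}AP)_P\in\mathbb R^{4^k}$. By Cauchy–Schwarz,

$$\|A\|_1\le\sqrt{2^k\operatorname{Tr}A^2}=|s(A)|. \tag{S1}$$

The vertices of the icosahedron are the cyclic permutations of $(0,\pm1,\pm\varphi)/\sqrt{1+\varphi^2}$, where $\varphi$ is the golden ratio. Let $\langle\cdot\rangle$ be the uniform average over them. Odd moments vanish, and direct evaluation gives

$$\langle x_ax_b\rangle=\frac{\delta_{ab}}3,\qquad \langle x_ax_bx_cx_d\rangle=\frac{\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}}{15}. \tag{S2}$$

For a qubit with Bloch vector $r$, the expectation of a function $g$ of the outcome is $\mathbb E_rg=\langle(1+r\cdot x)g(x)\rangle$.

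In any $k$-qubit state, the law of $x_j$ given $x_1,\dots,x_{j-1}$ has this same form. Its vector $r_j$ is the Bloch vector of the conditional state of qubit $j$, so $|r_j|\le1$.

## II. State Measurement on Icosahedral Axes

### A. Second moment of the optimized estimator

For a unit vector $e$, define

$$h_e(x)=\frac94-\frac{15}4(e\cdot x)^2,\qquad \phi_e(x)=\big(h_e(x),\,3x\big)\in\mathbb R^4.$$

Equation (S2) gives

$$\langle h_e\rangle=1,\qquad \langle h_e^2\rangle=\frac{81-90+45}{16}=\frac94,\qquad \langle h_e\,(e\cdot x)\,x\rangle=\Big(\frac34-\frac34\Big)e=0.$$

Since odd moments vanish, it follows that

$$\sum_x\phi_e(x)E_x=(I,\sigma_1,\sigma_2,\sigma_3)\quad\text{for every } e, \tag{S3}$$

$$\mathbb E_r\big[\phi_e\phi_e^{T}\big]=\Delta:=\operatorname{diag}(9/4,3,3,3)\quad\text{whenever } r=|r|e. \tag{S4}$$

Fix a $k$-qubit state $\omega$. Let $e_j=e_j(x_1,\dots,x_{j-1})$ be the direction of its conditional Bloch vector $r_j$. Choose $e_j$ arbitrarily if $r_j=0$ or if the earlier outcomes have probability zero. Put

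$$\Phi(\mathbf x)=\phi_{e_1}(x_1)\otimes\cdots\otimes\phi_{e_k}(x_k),\qquad f=u\cdot\Phi.$$

Sum over $x_k$ first, then over $x_{k-1}$, and so on. Equation (S3) holds for every $e$, so this gives $\sum_{\mathbf x}f(\mathbf x)E_{\mathbf x}=O$. Taking conditional expectations in the same order, Eq. (S4) gives $\mathbb E_\omega[\Phi\Phi^T]=\Delta^{\otimes k}$. Hence $\mathbb E_\omega f^2=u^T\Delta^{\otimes k}u$.

It remains to remove the dependence on $\omega$. Let $\mathcal F$ be the affine space of real functions with $\sum fE_{\mathbf x}=O$. The quantity $\mathbb E_\omega f^2$ is continuous, convex in $f$ and linear in $\omega$, and the set of states is compact and convex. Sion's minimax theorem, used as in Ref. [13], gives

$$\inf_{f\in\mathcal F}\max_\omega\mathbb E_\omega f^2=\max_\omega\inf_{f\in\mathcal F}\mathbb E_\omega f^2\le u^T\Delta^{\otimes k}u.$$

The outer infimum is attained, because the maximally mixed state gives $\max_\omega\mathbb E_\omega f^2\ge12^{-k}\sum f^2$. Let $f_u$ be a minimizer. Since $|u|^2=2^{-k}\operatorname{Tr}O^2$, Eq. (3) follows. Optimality is shown in Sec. IV A.

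### B. Fourth moment of linear inversion

The usual linear-inversion snapshot is

$$Y=(1,3x_1)\otimes\cdots\otimes(1,3x_k).$$

It satisfies $\mathbb EY=s(\omega)$ and $|Y|^2=10^k$. We claim that, in every state,

$$\mathbb E(u\cdot Y)^4\le27^k|u|^4. \tag{S5}$$

For one qubit, let $u=(a,b)$ with $b\in\mathbb R^3$ and $\beta=|b|$. Using Eq. (S2) and then $|a|\beta\le(a^2+\beta^2)/2$,

$$
\begin{aligned}
\mathbb E_r(a+3b\cdot x)^4&=a^4+18a^2\beta^2+\tfrac{81}5\beta^4+(r\cdot b)\big(4a^3+\tfrac{108}5a\beta^2\big)\\
&\le3a^4+\tfrac{154}5a^2\beta^2+27\beta^4\le27(a^2+\beta^2)^2.
\end{aligned}
$$

Let $y=(1,3x)$. For any vectors $v_i\in\mathbb R^4$, Minkowski's inequality then gives

$$\mathbb E_r\Big[\sum_i(v_i\cdot y)^2\Big]^2\le\Big[\sum_i\sqrt{\mathbb E_r(v_i\cdot y)^4}\Big]^2\le27\Big[\sum_i|v_i|^2\Big]^2.$$

Let $u^{(j)}$ be the tensor obtained by contracting the first $j$ indices of $u$ with the first $j$ factors of $Y$. The last inequality says that $\mathbb E\big[|u^{(j)}|^4\,\big|\,x_1,\dots,x_{j-1}\big]\le27|u^{(j-1)}|^4$. Iterating proves Eq. (S5).

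## III. Methodology of Sample-optimal Overlapping Tomography

This section proves Theorem 1(a). Fix a subsystem $S$, let $s=s(\rho_S)$, and set

$$\gamma=\frac\varepsilon6,\qquad B=\lceil256L\rceil,\qquad n_1=\left\lceil\frac{3^{k+1}+2048\cdot10^k/B}{\gamma^2}\right\rceil.$$

### A. Selection of the subspace

Take $B$ independent batches of $n_1$ snapshots. Let $\bar Y_1,\dots,\bar Y_B$ be their means, and let $V$ be the span of these means. We show that

$$\Pr\big[\operatorname{dist}(s,V)>2\gamma\big]\le e^{-L}. \tag{S6}$$

Put $Z_b=\bar Y_b-s$. For a fixed unit vector $u$, let $\xi=u\cdot Z_b$ and $v=\mathbb E\xi^2$. By Eq. (S5), the centered fourth moment of $u\cdot Y$ is at most $16\cdot27^k$. Therefore

$$\mathbb E\xi^4\le3v^2+16\cdot27^k/n_1^3\le3v^2+\gamma^4.$$

If $v\le\gamma^2$, Cantelli's inequality gives $\Pr[\xi\le\gamma]\ge1/2$. If $v>\gamma^2$, then $\mathbb E\xi^4\le4v^2$, and Hölder's inequality gives

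$$\mathbb E|\xi|\ge v^{3/2}(\mathbb E\xi^4)^{-1/2}\ge\sqrt v/2.$$

Since $\xi$ has mean zero, we also have $\mathbb E|\xi|=2\,\mathbb E\max(-\xi,0)\le2\sqrt{v\Pr[\xi<0]}$. In both cases,

$$\Pr[u\cdot Z_b\le\gamma]\ge1/16. \tag{S7}$$

Let $R^2=32\cdot10^k/n_1$. Because $\mathbb E|Z_b|^2\le10^k/n_1$, Markov's inequality gives $\Pr[|Z_b|>R]\le1/32$.

We now select batches by an argument modeled on the perceptron convergence proof [15]. The selection is used only in the analysis. Go through the batches in order, and let $g$ be the sum of the vectors $Z_b$ accepted so far. Accept the next batch if

$$|Z_b|\le R\quad\text{and}\quad g\cdot Z_b\le\gamma|g|.$$

By Eq. (S7) and the Markov bound, each batch is accepted with conditional probability at least $1/32$. By the Chernoff bound, the number $J$ of accepted batches is at least $B/64$, except with probability $e^{-B/256}\le e^{-L}$.

Each acceptance satisfies $|g+Z_b|^2\le(|g|+\gamma)^2+R^2$. By induction, $|g|\le j\gamma+R\sqrt j$ after $j$ acceptances. The average of the accepted batch means lies in $V$. When $J\ge B/64$, its distance from $s$ is

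$$\frac{|g|}J\le\gamma+\sqrt{\frac{2048\cdot10^k}{n_1B}}\le2\gamma.$$

This proves Eq. (S6).

### B. State estimation

Choose a $1/2$-net $\mathcal N$ of the unit sphere of $V$, with at most $5^B$ points. Take $B'$ fresh batches of $n_2$ outcomes, where

$$B'=\lceil8(B\ln5+L)\rceil,\qquad n_2=\lceil4\cdot3^k/\gamma^2\rceil.$$

For each $u\in\mathcal N$, let $o_u$ be the median of the batch means of $f_u$. This is the standard median-of-means construction [8, 10].

By Eq. (3) and Chebyshev's inequality, each batch mean is within $\gamma$ of $u\cdot s$ with probability at least $3/4$. Hoeffding's inequality and a union bound then give

$$|o_u-u\cdot s|\le\gamma\quad\text{for all } u\in\mathcal N,$$

except with probability $5^Be^{-B'/8}\le e^{-L}$.

Output any density matrix whose Stokes vector $\hat s$ satisfies the convex constraints

$$\operatorname{dist}(\hat s,V)\le2\gamma,\qquad |o_u-u\cdot\hat s|\le\gamma\quad(u\in\mathcal N).$$

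If there is none, output an arbitrary state.

Outside the two failure events, $\rho_S$ itself satisfies the constraints. The component of $\hat s-s$ orthogonal to $V$ then has norm at most $4\gamma$. The component in $V$ has norm at most $2\max_{u\in\mathcal N}|u\cdot(\hat s-s)|\le4\gamma$. By Eq. (S1),

$$\|\hat\rho_S-\rho_S\|_1\le4\sqrt2\,\gamma<\varepsilon.$$

The number of outcomes used is

$$N_0=Bn_1+B'n_2=O\big([10^k+3^kL]/\varepsilon^2\big).$$

### C. Measurement settings and data collection

A setting assigns one of the six axes to each qubit. Draw a list of $\lceil8\cdot6^k\ln[2\cdot6^k\binom nk]\rceil$ independent uniform settings. By the Chernoff and union bounds, with probability at least $1/2$, every subsystem sees each of its $6^k$ axis patterns with frequency at least $6^{-k}/2$. Fix a list with this property.

Measure each of $4N_0$ copies in a uniformly random setting from the list. When processing $S$, keep a copy with probability $6^{-k}/(2\nu)$, where $\nu$ is the frequency in the list of its pattern on $S$. Each copy is then kept with overall probability $1/2$. The kept outcomes are independent samples of the icosahedral POVM on $\rho_S$.

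By Hoeffding's inequality, at least $N_0$ outcomes are kept, except with probability $e^{-N_0/2}\le e^{-L}$. Summing the three failure probabilities over all subsystems gives $3\binom nke^{-L}=\delta$. This proves Theorem 1(a).

## IV. Lower Bounds on the Number of Copies

### A. Overview

Write each POVM element as $2^nw_y\tau_y$, where $\tau_y$ is a state. The weights $w_y$ form a probability distribution, and $\sum_yw_y\tau_y=I/2^n$. On a state $(I+H)/2^n$, outcome $y$ has probability

$$w_y(1+\operatorname{Tr}\tau_yH).$$

For continuous outcomes, sums become integrals. The *record* of a protocol consists of its random choices and all its outcomes. We write $Q_0$ for the law of the record on the state $I/2^n$.

The information in an outcome is controlled by the sector lengths [16],

$$A_j(\tau)=\sum_{|P|=j}(\operatorname{Tr}\tau P)^2.$$

For a pure product state, the strings with any given support contribute exactly 1. By convexity, they contribute at most 1 in a separable state, and so $A_j\le\binom nj$.

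This already gives the last claim of Theorem 2. For a separable POVM on $k$ qubits, some string of weight $k$ has $\sum_yw_y(\operatorname{Tr}\tau_yP)^2\le3^{-k}$. An unbiased estimator $f$ of this string satisfies $\sum_yw_yf(y)\operatorname{Tr}\tau_yP=1$. Cauchy–Schwarz gives $\sum_yw_yf(y)^2\ge3^k$, and the left side is the variance in the maximally mixed state.

### B. Sector lengths of entangled states

We show that every $n$-qubit state satisfies

$$A_j(\tau)\le7\binom nj\qquad\text{for } 1\le j\le n/5. \tag{S8}$$

Related bounds appear in Ref. [16]. We use the known representation of sector lengths by singlet counts [17].

Measure each pair of corresponding qubits of $\tau\otimes\tau$ with the singlet projector $\Pi$. Let $\mathcal J$ be the set of pairs found in the singlet. Since $\sum_{a=1}^3\sigma_a\otimes\sigma_a=I-4\Pi$,

$$A(\zeta):=\sum_jA_j\zeta^j=\mathbb E\big[(1+\zeta)^{n-|\mathcal J|}(1-3\zeta)^{|\mathcal J|}\big].$$

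A product state has overlap at most $2^{-|T|}$ with a maximally entangled state of Schmidt rank $2^{|T|}$. Hence $\Pr[T\subseteq\mathcal J]\le2^{-|T|}$ for every set $T$. For $0\le a\le b$, it follows that

$$\mathbb E\,a^{n-|\mathcal J|}b^{|\mathcal J|}=\sum_Ta^{n-|T|}(b-a)^{|T|}\Pr[T\subseteq\mathcal J]\le\Big(\frac{a+b}2\Big)^n.$$

Take $a=|1+\zeta|$, $a'=|1-3\zeta|$ and $b=\max(a,a')$. Then

$$|A(\zeta)|\le a^n+\Big(\frac{a+a'}2\Big)^n.$$

Put $q=j/n$, $\lambda=q/(1-q)\le1/4$ and $\zeta=\lambda e^{i\theta}$. From $a^2=(1+\lambda)^2[1-2q(1-q)(1-\cos\theta)]$ we get

$$a\le(1+\lambda)\,e^{-\frac45q(1-\cos\theta)}.$$

With $t=1+\cos\theta$, we also have $a^2=(1-\lambda)^2+2\lambda t$ and $a'^2=(1+3\lambda)^2-6\lambda t$. Concavity of the square root gives

$$\frac{a+a'}2\le1+\lambda-\frac{\lambda t}2\Big(\frac3{1+3\lambda}-\frac1{1-\lambda}\Big)\le(1+\lambda)\,e^{-\frac4{21}qt}.$$

For $c>0$, the average of $e^{-c(1\pm\cos\theta)}$ over $\theta$ is at most $\sqrt{\pi/(8c)}$, because $1-\cos\theta\ge2\theta^2/\pi^2$ on $[-\pi,\pi]$. Cauchy's coefficient formula therefore gives

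$$A_j\le\frac1{q^j(1-q)^{n-j}}\sqrt{\frac\pi{8j}}\;\frac{\sqrt5+\sqrt{21}}2.$$

The standard Stirling bound $\binom njq^j(1-q)^{n-j}\ge(8j)^{-1/2}$ now proves Eq. (S8), since $\sqrt\pi(\sqrt5+\sqrt{21})/2<7$.

### C. Dependence on the subsystem size

Here we prove $N=\Omega(10^k/\varepsilon^2)$ in cases (b) and (c). We follow Ref. [7] in using random-sign Pauli perturbations and matrix concentration. The amplitudes are chosen to depend on the weight.

Fix a subsystem $S$, and let $P$ range over the nonidentity strings supported in $S$. For independent uniform signs $z_P$, put

$$T_k=10^k-1,\qquad a_P=\sqrt{3^{|P|}/T_k},\qquad W_z=\sum_Pa_Pz_PP.$$

Then $\sum_Pa_P^2=1$.

We use the following result of Ref. [18]. Let $X=\sum_ig_iH_i$, with Hermitian $d\times d$ matrices $H_i$ and independent standard Gaussians $g_i$. Then

$$\mathbb E\|X\|\le2\sigma+C\sqrt{v\sigma}\,(\ln d)^{3/4}.$$

Here $C$ is absolute, $\sigma^2=\|\sum_iH_i^2\|$, and $v^2$ is the operator norm of the covariance matrix of the entries of $X$.

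For the matrices $a_PP$, we have $\sigma=1$ and $v^2=2^k\max_Pa_P^2=6^k/T_k$. The bound is thus uniform in $k$. By Jensen's inequality, replacing the Gaussians by signs costs at most a factor $\sqrt{\pi/2}$. By Markov's inequality, there is an absolute constant $K\ge1$ such that

$$\mathcal G=\{z:\|W_z\|\le K\}$$

has probability at least $0.99$.

Set $\varepsilon_0=1/[40K(K+2)]$ and $\eta=20K\varepsilon$, so that $\eta(K+2)\le1/2$. Define $\rho_z=(I+\eta W_z)/2^n$ if $\|W_z\|\le K+2$, and $\rho_z=I/2^n$ otherwise. Let $Q_z$ be the law of the record on $\rho_z$, and let $z^P$ be $z$ with the sign $z_P$ flipped.

For $z\in\mathcal G$, both $\rho_z$ and $\rho_{z^P}$ have the first form, and their outcome probabilities are at least $w_y/2$. Apply the chain rule for relative entropy and bound each term by the $\chi^2$ divergence:

$$\mathrm{KL}(Q_z\|Q_{z^P})\le8\eta^2a_P^2\sum_{t=1}^N\mathbb E_{Q_z}\sum_yw_{t,y}(\operatorname{Tr}\tau_{t,y}P)^2.$$

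Put $\Xi_S(\tau)=\sum_P9^{|P|}(\operatorname{Tr}\tau P)^2$. Pinsker's inequality gives, for the total variation distance,

$$\sum_Pa_P^2\,\mathrm{TV}(Q_z,Q_{z^P})^2\le\frac{4\eta^2}{T_k^2}\sum_t\mathbb E_{Q_z}\sum_yw_{t,y}\,\Xi_S(\tau_{t,y})\le\frac{28\eta^2N}{T_k}. \tag{S9}$$

In case (b), the last step holds for every $S$, because separable states satisfy $\Xi_S\le\sum_{j\ge1}\binom kj9^j=T_k$.

In case (c), Eq. (S8) bounds the average of $\Xi_S(\tau)$ over all subsystems by

$$\sum_{j=1}^k9^jA_j(\tau)\binom kj\Big/\binom nj\le7T_k.$$

The choice of measurements does not depend on the state in this case. We can therefore choose $S$ in advance so that Eq. (S9) holds.

Let $\hat z$ be the first element of $\mathcal G$ whose marginal on $S$ is within $\varepsilon$ of the output. If there is none, let $\hat z$ be any sign vector. Put $\Gamma=\sum_Pa_P^2z_P\hat z_P\in[-1,1]$. If $z\in\mathcal G$ and the protocol succeeds, then

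$$\eta(1-\Gamma)=\operatorname{Tr}[(\rho_z-\rho_{\hat z})W_z]\le2\varepsilon K,$$

so $\Gamma\ge0.9$. This event has probability at least $0.66$, and hence $\mathbb E\Gamma\ge0.66\cdot0.9-0.34>0.25$.

On the other hand, pairing $z$ with $z^P$ gives $\mathbb E[z_P\hat z_P]\le\mathbb E_z\mathrm{TV}(Q_z,Q_{z^P})$, as in Assouad's method. By Cauchy–Schwarz and Eq. (S9),

$$\mathbb E\Gamma\le0.01+\sqrt{28\eta^2N/T_k}.$$

Therefore $N\ge T_k/(500\eta^2)=\Omega(10^k/\varepsilon^2)$.

### D. Dependence on the confidence level

From now on, let $\eta=3\varepsilon\le1/2$. As in Ref. [11], consider the states $(I+\eta P)/2^n$ with $|P|=k$, and let $Q_P$ be the law of the record.

Consider the event that every output is within $\varepsilon$ of $I/2^k$. It has probability at least $1-\delta$ under $Q_0$ and at most $\delta$ under $Q_P$. Thus

$$\mathrm{KL}(Q_0\|Q_P)\ge(1-2\delta)\ln\frac{1-\delta}\delta\ge\frac16\ln\frac1\delta.$$

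We have $-\ln(1+x)\le-x+x^2$ for $|x|\le1/2$, and $\sum_yw_y\operatorname{Tr}\tau_yP=0$. The chain rule therefore gives

$$\mathrm{KL}(Q_0\|Q_P)\le\eta^2\sum_t\mathbb E_{Q_0}\sum_yw_{t,y}(\operatorname{Tr}\tau_{t,y}P)^2.$$

In cases (b) and (c), the average of the right side over the $3^k\binom nk$ strings is at most $7N\eta^23^{-k}$. Hence

$$N\ge\frac{3^k\ln(1/\delta)}{42\eta^2}.$$

### E. Dependence on the number of qubits

It remains to prove $N=\Omega(3^k\ln\binom nk/\varepsilon^2)$. If $n<3^{30k}$, then

$$3^k\ln\binom nk\le33k^23^k\le12\cdot10^k,$$

and Sec. IV C suffices. Assume therefore that $n\ge3^{30k}$. We prove $N=\Omega(3^kk\ln n/\varepsilon^2)$, allowing measurements that are both adaptive and entangled.

For $k=1$, use the $n$ diagonal states $(I+\eta Z_i)/2^n$, where $Z_i$ is $\sigma_3$ on qubit $i$. Each has relative entropy at most $\eta^2$ with respect to $I/2^n$, and a successful protocol identifies $i$. Fano's inequality gives $N\eta^2\ge\frac23\ln n-\ln2$.

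For $k\ge2$, split the qubits into a large register of size $b$ and a small register of size $m$. Set

$$m=\lfloor n^{1/3}/3^k\rfloor,\quad b=n-m,\quad g=3^{k-1},\quad D=\binom m{k-1},\quad M=gD,\quad \Lambda=D^{1/3}.$$

The assumption on $n$ gives $m/k\ge n^{1/4}$, and hence

$$m\ge5k,\qquad b\ge\frac n2,\qquad m^3g^3\le\frac n{27},\qquad 16\le\frac k8\ln n\le\ln D\le m. \tag{S10}$$

Consider the $bM$ states

$$\rho_{iP}=\frac{I+\eta\,Z_i\otimes P}{2^n},$$

where $i$ is in the large register and $P$ is a string of weight $k-1$ on the small register. Let $Q_{iP}$ be the law of the record. Let $F_{iP}$ be the event that the outputs satisfy Eq. (1) for $\rho_{iP}$. These events are disjoint, because $Z_i\otimes P$ has expectation $3\varepsilon$ in $\rho_{iP}$ and $0$ in the other states.

Suppose, for a contradiction, that

$$N\eta^2\le\frac{g\ln D}{100}. \tag{S11}$$

**Likelihood ratios.** All these states are block diagonal in the computational basis of the large register. We may therefore refine each POVM element $E$ into the elements $|z\rangle\langle z|\otimes\langle z|E|z\rangle$. This adds $z$ to the record and leaves the law of the original outcomes unchanged.

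Under $Q_0$, copy $t$ then yields uniform signs $z_t\in\{\pm1\}^b$, independent of the past. It also yields an $m$-qubit state $\tau_t$, the normalized POVM element on the small register. Given $z_t$ and the past, $\tau_t$ has mean $I/2^m$. All expectations below are under $Q_0$.

Let $\ell_{iP}(t)$ be the likelihood ratio of $Q_{iP}$ to $Q_0$ after $t$ copies, frozen at the first time it is at least $\Lambda$. It is a positive martingale with $\ell_{iP}(0)=1$ and

$$\ell_{iP}(t)-\ell_{iP}(t-1)=\eta\,c_{iP}(t)\,z_{t,i}\operatorname{Tr}\tau_tP.$$

Here $c_{iP}(t)=\ell_{iP}(t-1)$ if this value is below $\Lambda$, and $c_{iP}(t)=0$ otherwise.

**A matrix inequality.** For $p\ge2$, Schatten norms satisfy [19]

$$\|X+H\|_p^2+\|X-H\|_p^2\le2\|X\|_p^2+2(p-1)\|H\|_p^2.$$

If $\mathbb EH=0$, Jensen's inequality gives $\mathbb E\|X-H\|_p^2\ge\|X\|_p^2$. Hence $\mathbb E\|X+H\|_p^2\le\|X\|_p^2+2(p-1)\mathbb E\|H\|_p^2$. Iterate with $p=2\log_2d$, for which $\|H\|_p^2\le2\|H\|^2$. For $d\times d$ martingale differences $H_t$, this gives

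$$\mathbb E\Big\|\sum_tH_t\Big\|^2\le8\log_2d\,\sum_t\mathbb E\|H_t\|^2. \tag{S12}$$

The rest of the proof has four steps.

**a) The average likelihood of each qubit stays bounded.** Let $\bar\ell_i=M^{-1}\sum_P\ell_{iP}$. Its increment is $\eta z_{t,i}\operatorname{Tr}\tau_tH$, with $H=M^{-1}\sum_Pc_{iP}(t)P$. Given the past,

$$\mathbb E(\operatorname{Tr}\tau_tH)^2\le\mathbb E\operatorname{Tr}\tau_tH^2=2^{-m}\operatorname{Tr}H^2\le\Lambda^2/M.$$

By Eq. (S11), for all $t\le N$,

$$\mathbb E\bar\ell_i(t)^2\le1+\frac{\ln D}{100D^{1/3}}\le2.$$

**b) No measurement can favor the likely candidates.** Define a matrix martingale on two copies of the small register,

$$G(t)=\frac1{bM}\sum_{i,P}\big[\ell_{iP}(t)-1\big]\,P\otimes P.$$

Its increment is a partial trace over a third copy:

$$G(t)-G(t-1)=\frac\eta b\operatorname{Tr}_3\Big[(I\otimes I\otimes\tau_t)\sum_iz_{t,i}C_i\Big],\qquad C_i=\frac1M\sum_Pc_{iP}(t)P^{\otimes3}.$$

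Whatever the state $\tau_t$ is, the norm of this increment is at most $(\eta/b)\|\sum_iz_{t,i}C_i\|$. The matrices $C_i$ are determined by the past and satisfy $\|C_i\|\le\bar\ell_i(t-1)$.

Apply Eq. (S12) to the sum over $i$ with $d=8^m$, and then to the sum over $t$ with $d=4^m$. Using step (a) and Eqs. (S10) and (S11),

$$\mathbb E\|G(t)\|^2\le16m\cdot N\cdot\frac{48m\eta^2}b\le\frac{16m^3g}n\le\frac1{g^2}.$$

For every state $\tau$ of the small register, Eq. (S8) gives

$$\frac1{bM}\sum_{i,P}\ell_{iP}(t)(\operatorname{Tr}\tau P)^2=\frac{A_{k-1}(\tau)}M+\operatorname{Tr}[(\tau\otimes\tau)G(t)]\le\frac7g+\|G(t)\|. \tag{S13}$$

The right side does not depend on $\tau$ and has expectation at most $8/g$.

**c) Information accumulates slowly.** Let $\psi(x)=x\ln x$. If $U>-1$ has mean zero and $\ell>0$ is fixed, then

$$\mathbb E\psi\big(\ell(1+U)\big)-\psi(\ell)=\ell\,\mathbb E[(1+U)\ln(1+U)]\le\ell\,\mathbb EU^2.$$

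Apply this at each copy, with $U=\eta z_{t,i}\operatorname{Tr}\tau_tP$ before freezing and $U=0$ afterwards. By Eq. (S13),

$$\frac1{bM}\sum_{i,P}\mathbb E\psi\big(\ell_{iP}(N)\big)\le\frac{8N\eta^2}g\le0.08\ln D.$$

**d) The state cannot be identified.** Change measure at the freezing time and use $\psi\ge-1/e$:

$$Q_{iP}\big[\ell_{iP}(N)\ge\Lambda\big]=\mathbb E\big[\ell_{iP}(N)\,\mathbf 1\{\ell_{iP}(N)\ge\Lambda\}\big]\le\frac{\mathbb E\psi(\ell_{iP}(N))+1/e}{\ln\Lambda}.$$

On the complementary event, the full likelihood ratio is below $\Lambda$. That event thus contributes at most $\Lambda Q_0[F_{iP}]$ to $Q_{iP}[F_{iP}]$. Averaging over the disjoint events $F_{iP}$ gives

$$\frac23\le\frac1{bM}\sum_{i,P}Q_{iP}[F_{iP}]\le\frac\Lambda{bM}+0.24+\frac3{e\ln D}<\frac12.$$

This contradiction refutes Eq. (S11). By Eq. (S10),

$$N>\frac{3^{k-1}k\ln n}{800\eta^2}.$$

Sections IV C–E bound $N\varepsilon^2$ below by absolute multiples of $10^k$, $3^k\ln(1/\delta)$ and $3^k\ln\binom nk$. Their sum is of the same order as $10^k+3^kL$. This proves Theorem 1(b) and (c).
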